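\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\der}{^{\boldsymbol{\cdot}}}

\title[Discrete Laplacians via stereographic projection]{Discrete spherical and hyperbolic Laplacians\\ via stereographic projection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Izmestiev and Lam defined discrete Laplacians on spherical and hyperbolic triangulated surfaces.
They related these operators to the area of convex polyhedra, to discrete conformal vector fields, and to infinitesimal isometric deformations of inscribed polyhedra.
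We deduce these theorems from a single identity, treating both curvatures at once.
The identity is a summation by parts.
It holds because the stereographic projection centered at a vertex turns the edge weights at this vertex into multiples of the Euclidean cotangent weights.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a surface of constant curvature $\kappa \in \{1,-1\}$ with a geodesic triangulation $(V,E,F)$.
As usual, the triangles are non-degenerate, and each spherical triangle fits in an open hemisphere.
Denote by $\lambda_{ij}$ the length of the edge $ij$ and by $\alpha_{ij}^k$ the angle at $k$ in the triangle $ijk$.
Put
\[
\ell_{ij} = \begin{cases} \sin\frac{\lambda_{ij}}2, & \kappa = 1,\\ \sinh\frac{\lambda_{ij}}2, & \kappa = -1, \end{cases}
\qquad
g_{ij} = 1 - 2\kappa\ell_{ij}^2,
\qquad
\beta_{ij}^k = \frac{\alpha_{jk}^i + \alpha_{ik}^j - \alpha_{ij}^k}2,
\]
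so that $g_{ij}$ is $\cos\lambda_{ij}$, respectively $\cosh\lambda_{ij}$.

In Euclidean geometry, the cotangent Laplacian \cite{Duffin,PP} weights an edge by the mean of the cotangents of the two opposite angles.
Izmestiev and Lam \cite{IL} proposed the following non-Euclidean counterpart.

\begin{definition}
The \emph{discrete spherical} ($\kappa = 1$) or \emph{hyperbolic} ($\kappa=-1$) \emph{Laplacian} of a function $u \colon V \to \R$ is
\[
(\triangle u)_i = \frac1{d_i} \sum_j c_{ij}(u_j - u_i), \qquad
c_{ij} = \frac{\tan\beta_{ij}^k + \tan\beta_{ij}^l}{1 + g_{ij}}, \qquad
d_i = \sum_j c_{ij}\ell_{ij}^2,
\]
where $j$ runs over the neighbors of $i$, and $ijk$, $ijl$ are the triangles containing $ij$.
\end{definition}

All theorems below concern the operator
\begin{equation}
\label{eqn:L}
(Lu)_i := \sum_j c_{ij}(u_j - g_{ij}u_i) = d_i\,(\triangle u + 2\kappa u)_i.
\end{equation}
No Delaunay condition is assumed, so $d_i$ may vanish.
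To include this case, the equation $\triangle u = -2\kappa u$ is read as $Lu = 0$.
If $M$ has a boundary, the equation is imposed at the interior vertices.

The smooth operator $\triangle + 2\kappa$ has three classical properties.
On the sphere, it gives Minkowski's expression for the area of a convex body in terms of the support function.
It annihilates the conformal factors of conformal vector fields.
It also annihilates the normal components of infinitesimal isometric deformations of the sphere and the hyperboloid.
The main results of \cite{IL} are the discrete versions of these properties, and the purpose of this article is to give them a short common proof.

\begin{theorem}[{\cite[Theorem 1.7]{IL}}]
\label{thm:Area}
Let $P \subset \R^3$ be a bounded convex polyhedron whose faces have outward unit normals $p_i$ and support numbers $h_i$.
Take the subdivision of $\mathbb{S}^2$ with vertices $p_i$ dual to $P$, and triangulate its cells by arbitrary diagonals.
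Then the surface area of $P$ equals
\[
\frac12 \sum_i d_i h_i (2h + \triangle h)_i = \frac12 \sum_i h_i (Lh)_i.
\]
\end{theorem}

A tangent vector field $\xi \colon V \to TM$ is called \emph{conformal with the factor} $u \colon V \to \R$ if moving the vertices with velocities $\xi$ results in
\[
(\log \ell_{ij})\der = \frac{u_i + u_j}2 \quad \text{for all } ij \in E.
\]
This is the infinitesimal form of vertex scaling \cite{Luo,BPS}.
Denote by $J$ the rotation by $\frac\pi2$ in the tangent planes of an oriented surface.

\begin{theorem}[{\cite[Theorems 1.8 and 1.9]{IL}}]
\label{thm:Conf}
Let $M$ be simply connected.
A function $u \colon V \to \R$ is the factor of a conformal vector field if and only if $\triangle u = -2\kappa u$.
Moreover, $\xi \mapsto J\xi$ is a bijection from the conformal vector fields to the vector fields that infinitesimally preserve the intersection angles of adjacent circumcircles.
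\end{theorem}

Here a hyperbolic circumcircle may be a horocycle or a hypercycle.
For the third property, equip $\R^3$ with the bilinear form
\[
\langle x, y \rangle = x_0y_0 + \kappa(x_1y_1 + x_2y_2),
\]
and let $Q$ be the component of $\{x \mid \langle x, x \rangle = 1\}$ containing $(1,0,0)$.
With the metric $\kappa\langle \cdot, \cdot \rangle$ this is $\mathbb{S}^2$ or $\mathbb{H}^2$.
For $\kappa = -1$ our form is the negative of the one in \cite{IL}, which removes most signs from the formulas.
An \emph{infinitesimal isometric deformation} of a map $p \colon V \to Q$ is a map $q \colon V \to \R^3$ with
\[
\langle q_j - q_i, p_j - p_i \rangle = 0 \quad \text{for all } ij \in E.
\]
The \emph{radial component} $f$ and the \emph{tangential component} $\xi$ of any $q \colon V \to \R^3$ are defined by $f_i = \langle q_i, p_i \rangle$ and $q_i = f_ip_i + \xi_i$.

\begin{theorem}[{\cite[Theorems 1.10 and 3.1]{IL}}]
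\label{thm:IID}
Let $P \subset \R^3$ be a triangulated polyhedral surface with vertices $p_i \in Q$ whose central projection to $Q$ is injective, and let $M$ be its image.
\begin{enumerate}
\item
The radial component $f$ of an infinitesimal isometric deformation of $P$ satisfies $\triangle f = -2\kappa f$.
\item
If $P$ is simply connected, then every solution of this equation arises in this way.
\item
The tangential component of such a deformation is a conformal vector field on $M$ with the factor $-f$.
\end{enumerate}
\end{theorem}

Write $x \cdot y$ for the Euclidean inner product, and put $\overline{x} = (-x_0,x_1,x_2)$.

\begin{corollary}[{\cite[Theorem 1.11]{IL}}]
\label{cor:Eucl}
Let $\kappa = -1$.
Parts 1 and 2 of Theorem \ref{thm:IID} also hold for deformations $q$ that are isometric in the Euclidean sense, with $f_i = p_i \cdot q_i$.
For such $q$, the vectors $\xi_i = \overline{q}_i + f_ip_i$ form a conformal vector field with the factor~$f$.
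\end{corollary}

The proofs in \cite{IL} go through the dual polyhedron circumscribed about $Q$, whose edges are computed with the help of circumcenters.
The area formula is obtained there from the Hessian of the volume on a type cone.
The first two parts of Theorem \ref{thm:IID} have separate proofs, and the second one varies the algebraic areas of possibly self-intersecting dual faces.
The hyperbolic case is treated by analogy, with ideal and hyperideal circumcenters allowed.
As noted in \cite{IL}, Theorem \ref{thm:Conf} can also be reached through the formulas for the variation of angles under vertex scaling \cite{GT}, see also \cite{BL,BPS,WZ}.
On that route one first has to derive those formulas, and then to integrate a variation of lengths to a vector field.

The proof given here uses no circumcenters, no non-Euclidean laws of sines or cosines, and no variation formulas for volumes, areas or angles of triangles.
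Extend $u$ linearly to the cone over each triangle.
The gradient of the extension jumps across the edge $ij$ by a vector $s_{ij}\, p_i \times p_j$, and we show that for \emph{every} function $u$
\begin{equation}
\label{eqn:Main}
\sum_j s_{ij}(p_i - p_j) = (Lu)_i\, p_i.
\end{equation}
For the support numbers of a polyhedron this yields the area formula.
In general, the left hand side is the obstruction to gluing rigid motions of the triangles around $i$, which gives both directions of Theorems \ref{thm:Conf} and \ref{thm:IID} together.

Our contribution is the direct proof of \eqref{eqn:Main} by stereographic projection and the reduction of all the theorems to it.
The other ingredients are known, and we prove them where they are needed.
Replacing a spherical triangle by the straight triangle on the stereographic images of its vertices is Ces\`aro's method in spherical trigonometry \cite{Donnay}.
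The numbers $s_{ij}$ occur in \cite{IL} in the proof of the second part of Theorem \ref{thm:IID}, and gradient jumps play a similar role in the plane in \cite{LP}.
On the sphere, the radial part of the left hand side of \eqref{eqn:Main} is the discrete mean curvature of \cite{KW,Lam}, and Lam \cite{Lam} uses its vanishing as the closing condition for a conjugate minimal surface.
Rotation fields are classical.
The steps from Theorem \ref{thm:IID} to Theorem \ref{thm:Conf} and Corollary \ref{cor:Eucl} are already short in \cite{IL}, and we follow them, including a cross-ratio argument that goes back to \cite{LP}.

Section \ref{sec:Lapl} interprets the edge weights and proves \eqref{eqn:Main}.
Section \ref{sec:Appl} applies this identity to the surface area, to isometric deformations, and to conformal deformations, in this order.

\section{Discrete Laplacians and stereographic projection}
\label{sec:Lapl}

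From now on $M$ comes with a local isometry $p \colon M \to Q$, which we use to identify tangent planes.
It is the developing map in Theorem \ref{thm:Conf} and the inclusion in the other statements.
One has $\langle p_i, p_j \rangle = g_{ij}$, and the vertices $p_i, p_j, p_k$ of a triangle form a basis of $\R^3$.

Define the cross product by $\langle x \times y, z \rangle = \kappa\det(x,y,z)$.
For both values of $\kappa$ it vanishes exactly when $x$ and $y$ are linearly dependent, and the skew-adjoint operators on $\R^3$ are exactly the maps $x \mapsto r \times x$.
Orient $Q$, and hence $M$, so that $Jx = p_i \times x$ on the tangent plane $p_i^\perp$.
(By symmetry, it suffices to check at the point $(1,0,0)$ that this map is a quarter turn.)
Since $p_i \times p_j = J(p_j - g_{ij}p_i)$, one has
\begin{equation}
\label{eqn:Cross}
\langle p_i \times p_j, p_i \times p_j \rangle = 1 - g_{ij}^2.
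\end{equation}
For an interior edge directed from $i$ to $j$, the triangle on its left is always called $ijk$, and the one on its right $ijl$.
Thus $\det(p_i,p_j,p_k) > 0$.

\subsection{Stereographic meaning of the edge weights}
\label{sec:Weights}
Fix a vertex $i$ and project $Q$ from the point $-p_i$ to the plane $p_i^\perp$, which is Euclidean with respect to $\kappa\langle\cdot,\cdot\rangle$.
This is the stereographic projection of the sphere, respectively the Poincar\'e disk model.
It preserves oriented angles and maps geodesics into circles or lines.
It sends $p_i$ to $z_i = 0$ and a neighbor $p_j$ to
\begin{equation}
\label{eqn:z}
z_j = \frac{p_j - g_{ij}p_i}{1 + g_{ij}}.
\end{equation}

\begin{lemma}
\label{lem:Triangle}
Let $ijk$ be a positively oriented triangle.
Then the straight triangle $0z_jz_k$ has the angles $\gamma_j = \frac\pi2 - \beta_{ik}^j$ at $z_j$ and $\gamma_k = \frac\pi2 - \beta_{ij}^k$ at $z_k$, and
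\begin{equation}
\label{eqn:Triangle}
(\tan\beta_{ij}^k)\, z_j + (\tan\beta_{ik}^j)\, z_k = J(z_j - z_k).
\end{equation}
\end{lemma}

\begin{proof}
The sides $ij$ and $ik$ project to the segments $0z_j$ and $0z_k$, which therefore enclose the angle $\alpha_{jk}^i$.
The side $jk$ projects to a circular arc, and such an arc makes equal angles with its chord at the two ends.
So replacing the arc by the chord changes the angles at $z_j$ and $z_k$ by the same amount.
Hence
\[
\gamma_j + \gamma_k = \pi - \alpha_{jk}^i, \qquad \gamma_j - \gamma_k = \alpha_{ik}^j - \alpha_{ij}^k,
\]
which gives the stated angles.
Now choose positively oriented Cartesian coordinates in which $z_j = a(1, -\cot\gamma_j)$ and $z_k = a(1, \cot\gamma_k)$, where $a$ is the altitude from $0$.
Both sides of \eqref{eqn:Triangle} are then equal to $a(\cot\gamma_j + \cot\gamma_k, 0)$.
\end{proof}

\begin{remark}
By the lemma, $\frac12(1+g_{ij})c_{ij}$ is the Euclidean cotangent weight of the edge shared by the triangles $0z_jz_k$ and $0z_jz_l$.
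As the projection preserves circles, this also recovers the fact from \cite{IL} that $c_{ij} \ge 0$ is the local Delaunay condition.
\end{remark}

\subsection{The Laplacian as a sum of jumps}
Let $u \colon V \to \R$ be any function.
For every triangle $ijk$ there is a unique vector $t_{ijk} \in \R^3$ such that
\[
\langle t_{ijk}, p_a \rangle = u_a \quad \text{for } a \in \{i,j,k\}.
\]
For an interior edge $ij$, the difference $t_{ijk} - t_{ijl}$ is orthogonal to $p_i$ and $p_j$, so that
\begin{equation}
\label{eqn:Jump}
t_{ijk} - t_{ijl} = s_{ij}\, p_i \times p_j
\end{equation}
for some $s_{ij} \in \R$.
Reversing the edge exchanges left and right, hence $s_{ji} = s_{ij}$.

\begin{proposition}
\label{prop:Main}
At every interior vertex $i$ one has
\[
\sum_j s_{ij}(1 - g_{ij}) = (Lu)_i \qquad \text{and} \qquad \sum_j s_{ij}(p_i - p_j) = (Lu)_i\, p_i.
\]
\end{proposition}

\begin{proof}
By \eqref{eqn:z}, both $\langle t_{ijk}, z_j \rangle$ and $\langle t_{ijl}, z_j \rangle$ are equal to $(u_j - g_{ij}u_i)/(1+g_{ij})$.
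Collect the terms of \eqref{eqn:L} by the positively oriented triangles $ijk$ around $i$, apply \eqref{eqn:Triangle}, and collect by edges again:
\begin{align*}
(Lu)_i &= \sum_{ijk} \bigl\langle t_{ijk},\, (\tan\beta_{ij}^k)\, z_j + (\tan\beta_{ik}^j)\, z_k \bigr\rangle\\
&= \sum_{ijk} \langle t_{ijk}, Jz_j - Jz_k \rangle
= \sum_j \langle t_{ijk} - t_{ijl}, Jz_j \rangle.
\end{align*}
Since $Jz_j = (p_i \times p_j)/(1+g_{ij})$, the last sum equals $\sum_j s_{ij}(1-g_{ij})$ by \eqref{eqn:Jump} and \eqref{eqn:Cross}.
This is the first formula.
It says that the vector $v = \sum_j s_{ij}(p_i - p_j)$ satisfies $\langle v, p_i \rangle = (Lu)_i$.
Also $v \times p_i = \sum_j (t_{ijk} - t_{ijl}) = 0$, so $v$ is a multiple of $p_i$, and the second formula follows.
\end{proof}

\section{Polyhedra and conformal vector fields}
\label{sec:Appl}

\subsection{The area formula}

\begin{proof}[Proof of Theorem \ref{thm:Area}]
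Take $u = h$.
Then $t_{ijk}$ is the vertex of $P$ common to the faces $i$, $j$, $k$.
If $ij$ is one of the added diagonals, then $t_{ijk} = t_{ijl}$ and $s_{ij} = 0$.
Otherwise $t_{ijk}$ and $t_{ijl}$ are the ends of the edge between the faces $i$ and $j$.
Since $t_{ijl} \in P$, the inner product of \eqref{eqn:Jump} with $p_k$ gives
\[
s_{ij}\det(p_i,p_j,p_k) = h_k - \langle t_{ijl}, p_k \rangle \ge 0.
\]
So $s_{ij} \ge 0$, and this edge has length $s_{ij}\sin\lambda_{ij}$.
Its outward unit normal within the face $i$ is $(p_j - g_{ij}p_i)/\sin\lambda_{ij}$, hence its line is at the signed distance $(h_j - g_{ij}h_i)/\sin\lambda_{ij}$ from the point $h_ip_i$.
The face $i$ therefore has the area $\frac12\sum_j s_{ij}(h_j - g_{ij}h_i)$.
By $s_{ij} = s_{ji}$ and Proposition \ref{prop:Main}, these areas add up to
\[
\frac12 \sum_i h_i \sum_j s_{ij}(1 - g_{ij}) = \frac12 \sum_i h_i (Lh)_i. \qedhere
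\]
\end{proof}

\subsection{Infinitesimal isometric deformations}
The next statement contains the first two parts of Theorem \ref{thm:IID}.
It does not require $p$ to be injective.

\begin{proposition}
\label{prop:IID}
If $u$ is the radial component of an infinitesimal isometric deformation of $p$, then $Lu = 0$.
For simply connected $M$ the converse holds.
\end{proposition}

\begin{proof}
Let $u \colon V \to \R$ and $q \colon V \to \R^3$ be arbitrary.
For a triangle $ijk$ define a linear operator $A$ by $Ap_a = q_a - t_{ijk}$, $a \in \{i,j,k\}$.
The quadratic form $\langle Ax, x \rangle$ takes the values
\[
\langle q_a, p_a \rangle - u_a \ \text{ at } x = p_a, \qquad \langle q_b - q_a, p_b - p_a \rangle \ \text{ at } x = p_b - p_a,
\]
and these six values determine it.
Thus $q$ is isometric with the radial component $u$ if and only if $A$ is skew-adjoint for every triangle.
This means that there is $r \colon F \to \R^3$ with
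\begin{equation}
\label{eqn:q}
q_a = t_{ijk} + r_{ijk} \times p_a \quad \text{for all } ijk \in F,\ a \in \{i,j,k\}.
\end{equation}

A given $r$ defines a map $q$ by \eqref{eqn:q} exactly when any two adjacent triangles prescribe the same vectors at the ends of their common edge $ij$.
By \eqref{eqn:Jump}, the two prescriptions at $a \in \{i,j\}$ differ by $\bigl(r_{ijk} - r_{ijl} + s_{ij}(p_i - p_j)\bigr) \times p_a$.
As $p_i$ and $p_j$ are linearly independent, $u$ is the radial component of an isometric deformation if and only if the system
\begin{equation}
\label{eqn:r}
r_{ijl} - r_{ijk} = s_{ij}(p_i - p_j) \quad \text{for all interior edges } ij
\end{equation}
has a solution.
Such a system is solvable if and only if its right hand sides sum to zero along every closed path in the dual graph.
By Proposition \ref{prop:Main}, the sum around an interior vertex $i$ is $(Lu)_i\,p_i$, so $Lu=0$ is necessary.
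If $M$ is simply connected, then every cycle of the dual graph is a sum of such cycles around vertices, so $Lu=0$ is also sufficient.
\end{proof}

\subsection{Conformal vector fields}

\begin{proof}[Proof of Theorem \ref{thm:IID}, third part, and of Theorem \ref{thm:Conf}, first part]
Let $q_i = f_ip_i + \xi_i$ with $\xi_i \in p_i^\perp$, and move the vertices on $Q$ with velocities $\xi$.
One has
\[
\langle p_j - p_i, p_j - p_i \rangle = 2(1 - g_{ij}) = 4\kappa\ell_{ij}^2,
\qquad
\langle f_jp_j - f_ip_i, p_j - p_i \rangle = (f_i + f_j)(1 - g_{ij}).
\]
Taking the logarithmic derivative of the first equation and using the second, we get
\[
\frac{\langle q_j - q_i, p_j - p_i \rangle}{\langle p_j - p_i, p_j - p_i \rangle} = (\log\ell_{ij})\der + \frac{f_i + f_j}2.
\]
So $q$ is isometric if and only if $\xi$ is conformal with the factor $-f$, which completes the proof of Theorem \ref{thm:IID}.
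In particular, $u$ is the factor of a conformal vector field if and only if $-u$ is the radial component of an isometric deformation.
For simply connected $M$ this is equivalent to $Lu = 0$ by Proposition \ref{prop:IID}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Conf}, second part]
Let $\xi$ be any tangent vector field, and put $m_{ab} = (\log\ell_{ab})\der$.
On a single triangle $ijk$ the equations $m_{ab} = \frac12(u_a + u_b)$ have a unique solution, with $u_i = m_{ij} + m_{ik} - m_{jk}$.
Hence $\xi$ is conformal if and only if these solutions agree on adjacent triangles, that is
\begin{equation}
\label{eqn:lcr}
m_{ik} - m_{jk} + m_{jl} - m_{il} = 0
\end{equation}
for every interior edge $ij$.
For such an edge, view the projection of Section \ref{sec:Weights} as a fixed complex coordinate, and consider the cross-ratio
\[
X = \frac{(z_i - z_k)(z_j - z_l)}{(z_j - z_k)(z_i - z_l)}
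\]
of the moving vertices.
The distance formula in this coordinate reads
\[
\ell_{ab}^2 = \frac{|z_a - z_b|^2}{(1 + \kappa|z_a|^2)(1 + \kappa|z_b|^2)},
\]
so $|X| = \ell_{ik}\ell_{jl}/(\ell_{jk}\ell_{il})$, and \eqref{eqn:lcr} says that $\dot X/X$ is purely imaginary.
By the inscribed angle theorem, $\arg(-X)$ is the oriented intersection angle of the two circumcircles, so this angle is stationary if and only if $\dot X/X$ is real.
Replacing $\xi$ by $J\xi$ multiplies all $\dot z_a$, and hence $\dot X/X$, by $\sqrt{-1}$.
Thus $\xi$ is conformal if and only if $J\xi$ preserves all intersection angles infinitesimally.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Eucl}]
For $\kappa = -1$ one has $x \cdot y = \langle x, -\overline{y} \rangle$.
Therefore $q$ is isometric in the Euclidean sense if and only if $-\overline{q}$ is isometric with respect to $\langle\cdot,\cdot\rangle$.
The radial and tangential components of $-\overline{q}$ are $f$ and $-\xi$, and Theorem \ref{thm:IID} applied to $-\overline{q}$ gives all three claims.
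\end{proof}

\end{document}
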